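# Sharp uniform Gumbel approximation in the stopped occupancy problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balls are thrown uniformly into $n$ boxes until only $\ell$ boxes contain at most $m$ balls. Gnedin, Janson and Malinovsky showed that, for fixed $m,\ell,K$, the $K$ largest counts are within total variation distance $o(1)$ of a rounded, randomly shifted Gumbel process. We give an explicit approximation of this type with error
$$O\big(\sqrt K/\log n+K/(n-\ell-1)\big),$$
with an absolute constant, for all $m$, $\ell$ and $K$. For $K\ge3$ and $\ell+1\le n^{1-\varepsilon}$, no choice of shift and scale, even a random one, does better. In that range Gumbel approximation is therefore possible exactly when $K=o(\log^2n)$. We also find the exact order of the error of the original approximation. For fixed $K$ it is $(\log\log n)^2/\log n$.

## 1. Introduction and results

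### Setting

Throw balls independently and uniformly into $n\ge2$ boxes. Stop as soon as only $\ell$ boxes contain at most $m$ balls, where $m\ge0$ and $0\le\ell\le n-2$. The case $\ell=0$ is the coupon collector problem if $m=0$, and the dixie cup problem if $m\ge1$. Let $M_1\ge\dots\ge M_n$ be the final counts. Write $\mathbf M_K=(M_1,\dots,M_K)$, and similarly for other sequences. Put
$$L=\log n,\qquad L_2=\log\log n,\qquad N=n-\ell-1 .$$
Let $p_r(s)=e^{-s}s^r/r!$, with $p_r=0$ for $r<0$. Let $P_r=\sum_{j\le r}p_j$ and $Q_r=1-P_r$.

Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit-rate Poisson process on $(0,\infty)$, and put $\xi_i=-\log\Gamma_i$. The $\xi_i$ form a Poisson process with intensity $e^{-y}dy$, and $\xi_1$ is standard Gumbel. Independently, let $\Gamma'$ have the Gamma$(\ell+1,1)$ law, and put $G=-\log(\Gamma'/(\ell+1))$.

### Previous results

Ivchenko [8, 9] found the asymptotic distribution of $M_1$. The strongest joint result I know is the main theorem of Gnedin, Janson and Malinovsky [6, §5.5]: for **fixed** $m,\ell,K$,
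$$d_{TV}(\mathbf M_K,\mathbf Z^\circ_K)\to0,\qquad Z_i^\circ=\lceil a^\circ+\xi_i+(e-1)G\rceil, \tag{1}$$
where, in our normalisation of $G$,
$$a^\circ=eL+\big((e-1)m-\tfrac12\big)L_2-\log\big((e-1)\sqrt{2\pi e}\big)-(e-1)\log\big(m!\,(\ell+1)\big).$$
No rate is given for (1).

For Ivchenko's theorems I rely on the account in [6], according to which $\ell$ may vary with $n$ in one of his papers and $m$ in another. I therefore do not claim as new the bare limit laws of $M_1$ with one growing parameter. The recent papers [1, 10] allow $m$ to grow, but concern the stopping time rather than the largest counts.

### New results

Let $1\le K\le N$. Define $t>0$ by
$$P_m(t)=\frac{\ell+1}{n},\qquad\text{equivalently}\qquad Q_m(t)=\frac Nn .$$
Let $b$ be the least integer $r>t$ such that
$$H(r):=np_r(t)\frac{\sqrt{rt}}{r-t}\le K .$$
Set
$$\lambda=\log\frac bt,\qquad a=b-\frac12+\frac{\log H(b)}{\lambda},\qquad 
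\kappa=\begin{cases}\dfrac{b-t}{t-m},&\ell+1\le\sqrt n,\\[2mm] 0,&\ell+1>\sqrt n.\end{cases}$$
In the first case $t>m$, because $P_m(t)\le\frac12<P_m(m)$. Our approximation is
$$Z_i=\Big\lceil a+\frac{\xi_i+\kappa G}{\lambda}\Big\rceil .$$

**Theorem 1 (uniform approximation).** There is an absolute constant $C$ such that, for all $n\ge2$, $m\ge0$, $\ell\ge0$ and $1\le K\le n-\ell-1$,
$$d_{TV}(\mathbf M_K,\mathbf Z_K)\le C\Big(\frac{\sqrt K}{\log n}+\frac K{n-\ell-1}\Big).$$

**Theorem 2 (optimality).** For every $\varepsilon\in(0,1)$ there are $c>0$ and $n_0$ with the following property. Let $n\ge n_0$, $m\ge0$, $\ell+1\le n^{1-\varepsilon}$ and $3\le K\le n$. Then every random pair $(S,\sigma)\in\mathbb R\times(0,\infty)$ independent of $(\xi_i)$ satisfies
$$d_{TV}\Big(\mathbf M_K,\big(\lceil S+\sigma\xi_i\rceil\big)_{i\le K}\Big)\ge c\min\Big\{1,\frac{\sqrt K}{\log n}\Big\}.$$

In this range the best possible error of a rounded Gumbel approximation is thus of exact order $\min\{1,\sqrt K/\log n\}$, uniformly in $m$ and $\ell$. Theorem 2 cannot hold for $K=1$, since $S$ could then carry the whole law of $M_1$. I make no optimality claim for $K=2$ or for the term $K/N$.

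**Theorem 3 (exact error in (1)).** Fix $m$ and $\ell$. For large $n$, uniformly in $1\le K\le n$,
$$d_{TV}(\mathbf M_K,\mathbf Z_K^\circ)\asymp\min\Big\{1,\ \frac{(\log\log n)^2+\sqrt K\log\log n}{\log n}\Big\}.$$

Hence (1) holds if and only if $K=o\big((\log n/\log\log n)^2\big)$. Theorem 1 is asymptotically more accurate than (1) even for the coupon collector's maximum, where $m=\ell=0$ and $K=1$.

The Poisson embedding and the conditioning on the stopping time follow [6], where the conditioning is credited to Ivchenko. The contrast between $(\log\log n)^2/\log n$ and $1/\log n$ parallels Hall's result for normal maxima [7]. Total variation bounds for the $K$ largest of a continuous i.i.d. sample were developed by Falk [4] and Reiss [11]; see also [5]. Here the sample is integer-valued and randomly stopped, and $\lambda$ may tend to $0$ or to $\infty$.

The constants $c,C>0$, and those implied by $O(\cdot)$ and $\asymp$, are absolute in §§2–4. They may depend on $\varepsilon$ in §5, and on the fixed parameters in §§6–7.

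## 2. Two comparison lemmas

The first lemma is a bound of Diaconis–Freedman type [3], proved by their density-ratio method.

**Lemma 4.** Let $U_{(1)}<\dots<U_{(N)}$ be the order statistics of $N$ independent uniform variables on $(0,1)$. For any integers $1\le K\le N$,
$$d_{TV}\big((NU_{(i)})_{i\le K},(\Gamma_i)_{i\le K}\big)\le K/N.$$

*Proof.* Assume $K<N$ and put $g(y)=\log(1-y/N)$. At $0<y_1<\dots<y_K<N$, the logarithm of the ratio of the two densities is
$$\sum_{j=0}^{K-1}g(j)+(N-K)g(y_K)+y_K .$$
This is largest at $y_K=K$, where it equals $\sum_{j=0}^{K-1}g(j)-\int_0^Kg\le-g(K)$. The density ratio is therefore at most $(1-K/N)^{-1}$, which gives the claim. ∎

Let $\mu=(\mu_r)$ be a measure on $\mathbb Z$ with finite right tails. Write $\mathrm{Top}_K(\mu)$ for the law of the $K$ largest points, with multiplicity, of a Poisson process with intensity $\mu$. Missing points are set to $-\infty$.

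**Lemma 5.** Let $\mu,\mu'$ have finite right tails, with all $\mu_r>0$ and $\mu(\mathbb Z)=\infty$. Put $R_r=\mu'_r/\mu_r$, and let $(Y_i)_{i\le K}$ have law $\mathrm{Top}_K(\mu)$. Then
$$d_{TV}\big(\mathrm{Top}_K(\mu),\mathrm{Top}_K(\mu')\big)\le3\sqrt D,\qquad D=\mathbb E\sum_{i\le K}(R_{Y_i}-1)^2 .$$

*Proof.* We may assume $D\le1/9$. Put $f(y)=\mu_{\lceil y\rceil}$ and $R(y)=R_{\lceil y\rceil}$. It suffices to compare the top $K$ points of Poisson processes on $\mathbb R$ with intensities $f$ and $Rf$, since rounding up recovers the lattice laws.

The top points $X_1>\dots>X_K$ of the first process have density $\prod_if(x_i)\exp(-\int_{x_K}^\infty f)$. The distance between the continuous laws is therefore $\mathbb E(1-\mathcal L(R))_+$, where
$$\mathcal L(R)=\prod_{i\le K}R(X_i)\,\exp\Big(-\int_{X_K}^\infty(R-1)f\Big).$$

Let $\tilde R=\max(R,\frac12)$. We have $\mathcal L(R)\ge\mathcal L(\tilde R)$ unless some $R(X_i)<\frac12$, an event of probability at most $4D$.

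Mecke's formula gives $\mathbb E\int_{X_K}^\infty hf=\mathbb E\sum_{i\le K}h(X_i)$ for $h\ge0$. Apply it to the positive and negative parts of $\tilde R-1$. Since $y-1-\log y\le(y-1)^2$ for $y\ge\frac12$,
$$-\mathbb E\log\mathcal L(\tilde R)=\mathbb E\sum_{i\le K}(\tilde R-1-\log\tilde R)(X_i)\le D .$$
The intensity $\tilde Rf$ has infinite mass, so the left side is a relative entropy between probability laws. By Pinsker's inequality, the distance is at most $4D+\sqrt{D/2}\le3\sqrt D$. ∎

## 3. Estimates for the parameters

Theorem 1 is trivial if $n$ is bounded or $K>L^2$. So in §§3–4 we assume that $n$ exceeds a large absolute constant and that $K\le\min(N,L^2)$.

The relative entropy of Poisson$(r)$ with respect to Poisson$(s)$ is
$$I(r,s)=r\log\frac rs-r+s=\int_s^r\frac{r-y}{y}\,dy .$$
It satisfies
$$\frac{(r-s)^2}{2\max(r,s)}\le I(r,s)\le\frac{(r-s)^2}{s},\qquad I(r,s)\le(r-s)\log\frac rs\quad(r>s). \tag{2}$$
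For integers $r\ge0$ we have $p_r(s)=e^{-I(r,s)}p_r(r)$, and $p_r(r)\asymp(r+1)^{-1/2}$ by Stirling's formula. With $z=(b-t)/\sqrt t$, this gives
$$I(b,t)+\log z=L-\log H(b)+O(1). \tag{3}$$

**Lemma 6.**

(a) $L\le b\lambda^2\le z^2$.

(b) $Ke^{-\lambda}/3\le H(b)\le K$.

(c) $(b-t)^2\le6Lb$ and $b\le2t+24L$.

*Proof.* (a) Put $y=\lambda\sqrt b\ge\lambda$. Since $z=2\sqrt b\sinh(\lambda/2)$, we have $y\le z\le ye^{y/2}$. Also $I(b,t)=b(\lambda-1+e^{-\lambda})\le y^2/2$. By (3) and $H(b)\le L^2$,
$$y^2/2+y/2+\log y\ge L-2L_2-C .$$
Hence $y^2\ge L$.

(b) The upper bound holds by definition. Note that $nt\ge nQ_m(t)=N\ge K$. If $b=1$, then $t<1$ and
$$e^\lambda H(1)=\frac{ne^{-t}\sqrt t}{1-t}\ge nt\ge K .$$
If $b\ge2$, then $b-t\ge3/2$. This is clear for $t\le\frac12$, and otherwise follows from $(b-t)^2\ge Lt$. By the minimality of $b$,
$$K<H(b-1)=H(b)\,e^\lambda\sqrt{\frac{b-1}b}\;\frac{b-t}{b-t-1}\le3e^\lambda H(b).$$

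(c) By (3), (a) and (b), $I(b,t)\le L+\lambda+C$. If $b\ge2$, then $I(b,t)\ge2(\lambda-1)$, so $\lambda\le L+C$. If $b=1$, then $\lambda=\log(1/t)\le L$. In both cases $I(b,t)\le3L$, and (2) gives $(b-t)^2\le6Lb$. If $b>2t$, this implies $b\le24L$. ∎

**Lemma 7.** If $P_m(s)\le n^{-1/3}$, then $s>m$ and $I(m,s)\ge L/7$. If $Q_m(s)\le n^{-1/3}$, then $s<m+1$ and $I(m+1,s)\ge L/7$.

*Proof.* A Poisson law with integer mean has that mean as its median [2]. Thus $P_m(m)\ge\frac12$ and $Q_m(m+1)\ge\frac12$, which locates $s$ in each case. If an event has probabilities $\alpha$ and $\alpha'$ under two laws, the relative entropy of the first law with respect to the second is at least $\alpha\log(1/\alpha')-\log2$. Here this is at least $L/6-\log2\ge L/7$. ∎

If $\ell+1\le\sqrt n$, then Lemmas 6 and 7 and (2) give
$$t\ge t-m\ge\frac{(t-m)^2}{t}\ge\frac L7,\qquad b\le Ct,\qquad \kappa^2\le\frac{42\,b}{t}\le C. \tag{4}$$
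In particular $0\le\kappa\le C$ for every $\ell$.

Put $\zeta_i=\xi_i+\log K$. For $y\ge0$,
$$\frac1K\sum_{i\le K}\mathbb P(|\zeta_i|>y)\le2e^{-y},\qquad \mathbb P(|G|>y)\le2e^{-y}. \tag{5}$$
Indeed, the expected number of $\Gamma_i$ below $Ke^{-y}$ is $Ke^{-y}$, and $\mathbb P(\Gamma_K>Ke^y)\le e^{-y}$. The bound for $G$ follows from Markov's inequality, applied to $\Gamma'$ and to a Poisson variable with mean $(\ell+1)e^{-y}$.

Let $\Delta(r)$ be the distance from $r$ to the set $\{b-1,b\}$, and let $W_i=2+|\zeta_i|+|G|$. We claim that
$$\Delta(Z_i)\le CW_i/\lambda . \tag{6}$$
Put $h=(|\zeta_i|+\kappa|G|+\log3)/\lambda$. By Lemma 6(b), $Z_i$ is the ceiling of a number in $[b-\frac32-h,\ b-\frac12+h]$. If $h<\frac12$, then $\Delta(Z_i)=0$. Otherwise $\Delta(Z_i)\le\frac12+h\le2h$. This proves (6). The absence of an additive constant in (6) is what will let us treat large $\lambda$.

Finally, for all $r\in\mathbb Z$,
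$$1-\frac{\Delta(r)^2}{b}\le\frac{p_r(b)}{p_b(b)}\le1 . \tag{7}$$
To see this, note that the ratio equals $\prod_{j=1}^{\Delta(r)}(1+j/b)^{-1}$ for $r\ge b$, and $\prod_{j=1}^{\Delta(r)}(1-j/b)_+$ for $r<b$. Both products lie between $1-\sum_{j\le\Delta(r)}j/b$ and $1$.

## 4. Proof of Theorem 1

Let the boxes receive balls according to independent unit-rate Poisson processes. This does not change the law of the final counts.

The stopping time $\tau$ is the $(\ell+1)$st largest of the $n$ times at which a box receives its $(m+1)$st ball. These times have survival function $P_m$. Hence $P_m(\tau)$ is the $(\ell+1)$st smallest of $n$ independent uniform variables. The mean and variance of the Beta$(\ell+1,n-\ell)$ law give
$$\mathbb E\big(P_m(\tau)-P_m(t)\big)^2\le Cq/n,\qquad q:=\min\{P_m(t),Q_m(t)\}. \tag{8}$$

Given $\tau=s$, the $N$ boxes that exceeded $m$ strictly before time $s$ have i.i.d. counts, with masses $p_r(s)/Q_m(s)$ for $r>m$ (see [6, §4.1]). This follows from the independence of the boxes, on conditioning also on which boxes these are and on which box triggers the stop. All other counts are at most $m+1$. So $\mathbf M_K$ consists of the top $K$ values of this i.i.d. sample.

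Let $\mathcal M_s$ be the law of $\mathbf M_K$ given $\tau=s$, and let $\mathcal Z_x$ be the law of $\mathbf Z_K$ given $G=x$.

### A conditional estimate

For a pair $(s,x)$ put
$$\delta=\log\frac st,\qquad \eta=b\delta-(s-t)-\kappa x+\log\frac{Q_m(t)}{Q_m(s)} .$$
For $|\delta|\le1$ we have
$$\eta=(b-t)\delta-\kappa x+O(t\delta^2)+\log\frac{Q_m(t)}{Q_m(s)}. \tag{9}$$
Call $(s,x)$ *good* if
$$|x|\le L^{1/4},\qquad \Big(1+\frac1\lambda\Big)|\delta|\le A\,\frac{1+|x|}L,\qquad|\eta|\le A\,\frac{1+x^2}L .$$
Here $A$ is an absolute constant, large enough for the cases below.

**Lemma 8.** If $(s,x)$ is good, then $d_{TV}(\mathcal M_s,\mathcal Z_x)\le K/N+C(1+x^2)\sqrt K/L$.

*Proof.* By the quantile transformation, $\mathcal M_s$ is the law of
$$\big(\inf\{r\in\mathbb Z:\ NQ_r(s)/Q_m(s)\le NU_{(i)}\}\big)_{i\le K}.$$
By Lemma 4, replacing $NU_{(i)}$ by $\Gamma_i$ costs at most $K/N$. The resulting law is $\mathrm{Top}_K(\mu')$, where $\mu'_r=Np_r(s)/Q_m(s)$ for all $r\in\mathbb Z$.

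By the definitions of $a$ and $H$, we have $\mathcal Z_x=\mathrm{Top}_K(\mu)$, where
$$\mu_r=(e^\lambda-1)e^{\kappa x+\lambda(a-r)}=np_b(t)\,e^{\kappa x+\lambda(b-r)}. \tag{10}$$
Using $N=nQ_m(t)$, $te^\lambda=b$ and $p_r(s)/p_r(t)=e^{r\delta-(s-t)}$, we obtain the exact identity
$$R_r=\frac{\mu_r'}{\mu_r}=\frac{p_r(b)}{p_b(b)}\,e^{(r-b)\delta+\eta}.$$

Evaluate this at $r=Z_i$, given $G=x$. By (6), (7) and Lemma 6(a), the first factor lies in $[0,1]$ and differs from $1$ by at most $CW_i^2/L$. By (6), $|Z_i-b|\le CW_i(1+1/\lambda)$. Since $(s,x)$ is good,
$$|(Z_i-b)\delta+\eta|\le C(1+|x|)W_i/L\le1+|\zeta_i|/4 .$$
Therefore $|R_{Z_i}-1|\le CW_i^2e^{|\zeta_i|/4}/L$. By (5), the quantity $D$ in Lemma 5 is at most $CK(1+x^2)^2/L^2$. That lemma completes the proof. ∎

It remains to control $\tau$. There are three cases.

### Case 1: $\ell+1\le\sqrt n$

Apply Lemma 4 with $(n,\ell+1)$ in place of $(N,K)$. It lets us couple $\tau$ and $G$ so that $P_m(\tau)=P_m(t)e^{-G}$, except with probability at most $n^{-1/2}$.

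For $|x|\le L^{1/4}$, define $T(x)$ by $P_m(T(x))=P_m(t)e^{-x}$. This value is at most $n^{-1/3}$. We show that $(T(x),x)$ is good.

Let
$$v(s)=\frac{P_m(s)}{p_m(s)}=\sum_{j=0}^m\frac{m!}{(m-j)!}\,s^{-j}.$$
Since $P_m'=-p_m$, we have
$$T'=v(T),\qquad(\log T')'=v'(T),\qquad v(s)=\frac s{s-m}\big(1+v'(s)\big).$$
At $s=T(x)$, Lemma 7 and (2) give
$$|v'(s)|\le\sum_{j\ge1}jm^js^{-j-1}=\frac m{(s-m)^2}\le\frac7L .$$
Hence $T'(x)=\frac t{t-m}\big(1+O((1+|x|)/L)\big)$. Integrating, with $\delta=\log(T(x)/t)$,
$$(t-m)(e^\delta-1)=x+O\big((1+x^2)/L\big).$$
Since $t-m\ge L/7$, we have $\delta=O((1+|x|)/L)$, and so also
$$(t-m)\delta=x+O\big((1+x^2)/L\big). \tag{11}$$

By (4) and (11), $|\delta|\le C(1+|x|)/\sqrt{Lt}$. By (4) and Lemma 6(a), $1+1/\lambda\le C\sqrt{t/L}$. Together these give the required bound on $\delta$.

In (9), the term $(b-t)\delta-\kappa x=\kappa((t-m)\delta-x)$ and the term $t\delta^2$ are both $O((1+x^2)/L)$. The last term is $O(n^{-1/3})$. So $(T(x),x)$ is good.

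Averaging Lemma 8 over the coupling and using (5),
$$d_{TV}(\mathbf M_K,\mathbf Z_K)\le n^{-1/2}+2e^{-L^{1/4}}+K/N+C\sqrt K/L .$$
The first two terms are $O(1/L)$.

### Case 2: $\ell+1>\sqrt n$ and $N>\sqrt n$

Now $\kappa=0$, so $\mathbf Z_K$ has law $\mathcal Z_0$. Also $q>n^{-1/2}$. By (8), the event
$$|P_m(\tau)-P_m(t)|\le qn^{-1/8} \tag{12}$$
fails with probability at most $Cn^{-1/4}$. We show that $(\tau,0)$ is good on this event.

The series for $P_m/p_m$ and $Q_m/p_m$ show that $sp_m(s)/P_m(s)$ is increasing in $s$ and that $sp_m(s)/Q_m(s)$ is decreasing. At $s=m+1$ both are at least $c\sqrt{m+1}$. Thus, for all $s>0$,
$$-\frac{dP_m(s)}{d\log s}=sp_m(s)\ge c\sqrt{m+1}\,\min\{P_m(s),Q_m(s)\}.$$
On (12), the minimum is at least $q/2$ for $s$ between $t$ and $\tau$. So $\delta=\log(\tau/t)$ satisfies $|\delta|\le Cn^{-1/8}/\sqrt{m+1}$.

The Chernoff bound $n^{-1/2}\le P_m(t)\le2^me^{-t/2}$ gives $t\le L+2m$. Lemma 6(c) then gives $b\le CL(m+1)$, and hence
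$$\sqrt b\,|\delta|\le C\sqrt L\,n^{-1/8}.$$
Lemma 6 also gives $1+1/\lambda\le2\sqrt b$ and $b-t\le\sqrt{6Lb}$. With (9) and (12), it follows that $(1+1/\lambda)|\delta|$ and $|\eta|$ are both $O(Ln^{-1/8})=O(1/L)$. So $(\tau,0)$ is good, and Lemma 8 finishes this case.

### Case 3: $\ell+1>\sqrt n$ and $N\le\sqrt n$

Again $\mathbf Z_K$ has law $\mathcal Z_0$. The pair $(t,0)$ is good, so by Lemma 8 it suffices to prove
$$\mathbb E\,d_{TV}(\mathcal M_\tau,\mathcal M_t)\le C/L+C/N. \tag{13}$$

Put $\rho=Q_m(\tau)/Q_m(t)$. By (8), $\mathbb E(\rho-1)^2\le C/N$. At a cost of $C/N$ we may therefore restrict to $|\rho-1|\le\frac12$. Then Lemma 7 applies to every $s$ between $t$ and $\tau$. With $j=m+1$, it gives $s<j$ and $I(j,s)\ge L/7$.

Let $Y_s$ be Poisson$(s)$ conditioned to be at least $j$. Successive masses of $Y_s$ have ratio at most $s/j$. So $Y_s-j$ is stochastically dominated by a geometric variable on $\{0,1,\dots\}$ with that ratio, whose second moment is at most $2sj/(j-s)^2$. Using $2\sinh(y/2)\ge y$ and (2),
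$$\sqrt{\operatorname{Var}Y_s}\le\frac{\sqrt{2sj}}{j-s}\le\frac{\sqrt2}{\log(j/s)}\le\frac{\sqrt2\,(j-s)}{I(j,s)}\le\frac{10\,(j-s)}L .$$

The laws of $Y_s$ form an exponential family in $\log s$, with score $Y_s-\mathbb EY_s$. Moreover
$$\frac{d\log Q_m(s)}{d\log s}=\mathbb EY_s-s\ge j-s .$$
By Cauchy–Schwarz, the derivative in $\log s$ of the joint mass function of $N$ independent copies has $\ell^1$ norm at most $\sqrt{N\operatorname{Var}Y_s}$. Integrating between $t$ and $\tau$,
$$d_{TV}(\mathcal M_\tau,\mathcal M_t)\le\frac{5\sqrt N}L|\log\rho|\le\frac{10\sqrt N}L|\rho-1| .$$
Taking expectations proves (13), and with it Theorem 1. ∎

For large $n$, a good pair has $|\delta|\le\lambda$. Cases 1 and 2 therefore also show that
$$\mathbb P\big(|\log(\tau/t)|>\lambda\big)\to0\quad\text{uniformly when }N>\sqrt n. \tag{14}$$

## 5. Proof of Theorem 2

A rounded Gumbel process has geometric intensities, whereas Poisson masses are strictly log-concave. We construct a bounded statistic that detects this difference and has mean zero for every shift and scale.

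For $\theta,\theta'>0$, let $\psi_k(\theta,\theta')=\mathbb E\operatorname{sgn}(V-V')$. Here $V,V'$ are independent binomial variables with $k$ trials and success odds $\theta,\theta'$.

**Lemma 9.** We have $\psi_k(\theta,\theta)=0$, and $\psi_k$ is increasing in its first argument. For $B>1$ and $1/B\le\theta'\le\theta\le B$,
$$\psi_k(\theta,\theta')\ge c_B\min\{1,\sqrt k\log(\theta/\theta')\}.$$

*Proof.* The first claim holds by symmetry. Let $\pi,\pi'$ be the success probabilities. Then
$$\partial\psi_k/\partial\pi=k\,\mathbb P(V'-V''\in\{0,1\}),$$
where $V''$ is Binomial$(k-1,\pi)$ and independent of $V'$. This derivative is positive.

Suppose the odds lie in $[1/B,B]$ and $|\pi-\pi'|\le k^{-1/2}$. Then the derivative is at least $c_B\sqrt k$, by the de Moivre–Laplace local limit theorem for large $k$ and by compactness for bounded $k$. Integrate from $\pi'$, and use $\pi-\pi'\ge c_B\log(\theta/\theta')$. ∎

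Assume first that $3\le K\le L^2$. For large $n$ we have $N\ge n/2$. Since $e^{-t}\le P_m(t)\le n^{-\varepsilon}$, we also have $t\ge\varepsilon L$ and $t>m$. Lemma 6 now gives
$$b\le Ct,\qquad\lambda\le C,\qquad b\lambda^2\asymp z^2\asymp L,\qquad H(b)\asymp K. \tag{15}$$
Put
$$w=\lceil1/\lambda\rceil,\qquad r_0=b+(\lceil\kappa\rceil+1)w,\qquad B_j=\big(r_0+(j-1)w,\ r_0+jw\big]\cap\mathbb Z\quad(1\le j\le4).$$
Then $1\le\lambda w\le C$ and $w^2/b\asymp1/L$.

**An event of positive probability.** For an integer $k\ge1$, let $\mathcal E$ be the set of nonincreasing $y\in\mathbb Z^K$ such that:

- $y_K\le r_0$;
- at least $k$ coordinates lie in $B_1\cup B_2$;
- at least $k$ coordinates lie in $B_3\cup B_4$.

We claim that $k\ge cK$ can be chosen so that
$$\mathbb P(\mathbf Z_K\in\mathcal E)\ge c_0>0. \tag{16}$$

By (5), $\mathbb P(|G|\le1)>\frac14$. Given $G=x\in[-1,1]$, the expected number of points of $(Z_i)_{i\ge1}$ above $r_0$ is
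$$H(b)e^{\kappa x-\lambda(r_0-b+1/2)}\in[cK,\ K/e].$$
The numbers of points in $B_1\cup B_2$, in $B_3\cup B_4$, and above $B_4$ are thus independent Poisson variables. Each has mean at least $c_1K$, and their sum has mean at most $K/e$. The condition $Z_K\le r_0$ says that their sum is less than $K$.

If $K$ exceeds a large constant, take $k=\lceil c_1K/2\rceil$ and apply Chebyshev's inequality. Otherwise take $k=1$ and use the event that the three numbers are $1,1,0$, which is allowed because $K\ge3$. This proves (16).

**The statistic.** For $y\in\mathcal E$, choose uniformly $k$ of the coordinates in $B_1\cup B_2$, and let $V$ count those in $B_2$. Independently choose $k$ of the coordinates in $B_3\cup B_4$, and let $V'$ count those in $B_4$. Let $\Phi(y)$ be the mean of $\operatorname{sgn}(V-V')$ over these choices. Set $\Phi=0$ outside $\mathcal E$. Then $|\Phi|\le1$.

Suppose $\mathbf Y$ consists of the top $K$ points of an i.i.d. sample, or of a Poisson process, with masses $\nu$. The event $\{\mathbf Y\in\mathcal E\}$ is determined by the three numbers considered above. On this event, all points above $r_0$ appear in $\mathbf Y$. Given the three numbers, the points are independent within their respective sets, with laws proportional to $\nu$. Therefore
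$$\mathbb E\Phi(\mathbf Y)=\mathbb P(\mathbf Y\in\mathcal E)\,\psi_k(\theta,\theta'),\qquad\theta=\frac{\nu(B_2)}{\nu(B_1)},\quad\theta'=\frac{\nu(B_4)}{\nu(B_3)}. \tag{17}$$

For the vector $(\lceil S+\sigma\xi_i\rceil)_{i\le K}$, conditionally on $(S,\sigma)$, we have $\theta=\theta'=e^{-w/\sigma}$. So $\Phi$ has mean zero.

**The occupancy model.** Since $r_0\ge b\ge m+1$, formula (17) applies to $\mathbf M_K$ given $\tau=s$, with $\nu_r\propto p_r(s)$ on the blocks. The function
$$\phi(r)=\frac{p_{r+w}(s)}{p_r(s)}=\prod_{j=1}^w\frac s{r+j}$$
is decreasing. The odds $\theta$ and $\theta'$ are weighted averages of $\phi$ over $B_1$ and $B_3$ respectively. Hence, for every $s$,
$$\frac\theta{\theta'}\ge\frac{\phi(r_0+w)}{\phi(r_0+2w)}\ge\Big(1+\frac w{r_0+2w}\Big)^w\ge1+\frac cL .$$
In particular $\psi_k(\theta,\theta')\ge0$ for every $s$.

If $|\log(s/t)|\le\lambda$, then $|\log\phi(r)|\le w(2\lambda+Cw/b)\le C$ on the blocks. Lemma 9 then gives $\psi_k(\theta,\theta')\ge c\sqrt K/L$.

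By Theorem 1 we can choose $c_2\in(0,1)$ so that $d_{TV}(\mathbf M_K,\mathbf Z_K)\le c_0/4$ for $K\le c_2L^2$ and large $n$. For such $K$, (14) and (16) give
$$\mathbb P\big(\mathbf M_K\in\mathcal E,\ |\log(\tau/t)|\le\lambda\big)\ge c_0/2 .$$
Averaging (17) over $\tau$ yields $\mathbb E\Phi(\mathbf M_K)\ge c\sqrt K/L$. Since $|\Phi|\le1$, the theorem follows for $3\le K\le c_2L^2$.

For larger $K$, project onto the first $\lfloor c_2L^2\rfloor$ coordinates. Projection cannot increase total variation distance. ∎

## 6. Proof of Theorem 3

Fix $m$ and $\ell$, and first let $1\le K\le L^2$. The estimates (15) hold in this range, since their proof did not use $K\ge3$.

**The parameters.** Solving $p_m(t)(1+O(1/t))=(\ell+1)/n$ gives
$$t=L+mL_2-\log\big(m!\,(\ell+1)\big)+O(L_2/L). \tag{18}$$
Put $u=1-\lambda$, so that $I(b,t)=t-bu$ and $et=be^u$. By (3), (15) and (18),
$$bu=\big(m+\tfrac12\big)L_2+\log K+O(1)\asymp L_2 .$$
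Since $b\asymp L$, it follows that
$$0<u\asymp L_2/L,\qquad b=eL+O(L_2),\qquad\kappa=e-1+O(L_2/L). \tag{19}$$

Define $a^*$ by $(e-1)e^{a^*-b}=np_b(t)$, and put $Z^*_i=\lceil a^*+\xi_i+(e-1)G\rceil$. Stirling's formula gives
$$a^*=L+b+bu-t-\tfrac12\log(2\pi b)-\log(e-1)+O(1/L).$$
Now $b+bu=et-bu^2/2+O(bu^3)$. Substituting (18) and (19), we obtain
$$a^\circ-a^*=\tfrac12bu^2+O(L_2/L)\asymp L_2^2/L. \tag{20}$$

**Upper bound.** Given $G=x$, the ratio of the intensity of $(Z_i^*)$ to the intensity (10) is
$$R_r=\exp\{u(b-r)+(e-1-\kappa)x\}.$$
By (6) and (19), $|\log R_{Z_i}|\le CW_iL_2/L$. Hence $(R_{Z_i}-1)^2\le C(L_2/L)^2W_i^2e^{W_i/2}$ for large $n$. Apply Lemma 5 given $G$, and average using (5) and the independence of $G$ and $(\zeta_i)$. This gives
$$d_{TV}(\mathbf Z_K,\mathbf Z_K^*)\le C\sqrt K\,L_2/L. \tag{21}$$
The density of $G$ is bounded and unimodal. So by (20),
$$d_{TV}(\mathbf Z^*_K,\mathbf Z^\circ_K)\le d_{TV}\Big(G,\ G+\frac{a^\circ-a^*}{e-1}\Big)\le CL_2^2/L .$$
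Together with Theorem 1, these estimates prove the upper bound for $K\le L^2$. For $K>L^2$ it is trivial.

**Lower bound.** The sequence $(Z_i^\circ)$ does not depend on $K$, so $d_{TV}(\mathbf M_K,\mathbf Z_K^\circ)$ is nondecreasing in $K$.

Take $K=1$. Then $a^*-b=O(1)$, by (15) and (19). The variable $\xi_1+(e-1)G$ has a positive continuous density, so (20) gives
$$\mathbb P(Z_1^*\le b)-\mathbb P(Z_1^\circ\le b)\ge cL_2^2/L .$$
By Theorem 1 and (21), $d_{TV}(M_1,Z_1^*)\le CL_2/L$. Hence $d_{TV}(\mathbf M_K,\mathbf Z_K^\circ)\ge cL_2^2/L$ for every $K$.

Next let $3\le K\le(L/L_2)^2$. Define $\Phi^\circ$ as $\Phi$ in §5, but replace $V'$ by an independent binomial variable with $k$ trials and odds $e^{-w}$. The argument for (17) gives $\mathbb E\Phi^\circ(\mathbf Z_K^\circ)=0$. With (16), (19) and Lemma 9, it also gives
$$\mathbb E\Phi^\circ(\mathbf Z_K)=\mathbb P(\mathbf Z_K\in\mathcal E)\,\psi_k(e^{-\lambda w},e^{-w})\ge c\sqrt K\,L_2/L .$$
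The error in Theorem 1 is only $O(\sqrt K/L)$, so
$$d_{TV}(\mathbf M_K,\mathbf Z_K^\circ)\ge c\sqrt K\,L_2/L .$$
For larger $K$, monotonicity gives a constant lower bound. Combining the lower bounds proves the theorem. ∎

## 7. How the approximation depends on $m$

Fix $\ell$ and $K$, and let $m=m_n$ be arbitrary. By (3) and (15), $I(b,t)=L+O(L_2)$.

The same estimate holds for $I(m,t)$. Chernoff's bound gives $I(m,t)\le L$, so $(t-m)^2\le2Lt$ by (2). By Case 1 of §4, $v(t)\sim t/(t-m)$, and hence $p_m(m)v(t)\ge c/\sqrt L$. The identity $P_m(t)=e^{-I(m,t)}p_m(m)v(t)$ then gives $I(m,t)\ge L-O(L_2)$.

The function $I$ is homogeneous of degree one, so there are two regimes.

- Suppose $m/L\to\beta<\infty$. Let $\beta<\beta_1<\beta_2$ solve $I(\beta,\beta_1)=I(\beta_2,\beta_1)=1$. Then
$$\lambda\to\log\frac{\beta_2}{\beta_1},\qquad\kappa\to\frac{\beta_2-\beta_1}{\beta_1-\beta}.$$
At $\beta=0$ we have $(\beta_1,\beta_2)=(1,e)$, which recovers the coefficients $1$ and $e-1$ in (1).

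- Suppose $m/L\to\infty$. Then $t-m\sim b-t\sim\sqrt{2mL}$, so $\lambda\sim\sqrt{2L/m}$ and $\kappa\to1$. The lattice oscillations disappear, and Theorem 1 gives $(\lambda(M_i-a))_{i\le K}\to(\xi_i+G)_{i\le K}$ in distribution.

The adjustment matters numerically even for small $m$. Take $n=10^5$, $m=5$, $\ell=0$ and $K=1$. Then $t\approx22.54$, $b=46$, $\lambda\approx0.713$, $\kappa\approx1.34$ and $a\approx44.99$, so $\mathbb EZ_1\approx47.4$. For these parameters, [6, Table 2] reports a simulated mean of $47.39$ with standard error $0.26$, while (1) predicts $42.95$.
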